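\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathrm G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title[Toric nearly parallel $\G_2$-manifolds]
{Toric nearly parallel $\G_2$-manifolds: formality, rigidity and
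hyperbolic associative submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C25, 53C38, 55P62, 57S12}
\keywords{nearly parallel $\G_2$-structures, toric Sasaki--Einstein manifolds,
formality, associative $3$-folds, hyperbolic $3$-manifolds}

\begin{document}

\begin{abstract}
We prove that every simple $3$-polytope is the orbit space of a compact simply
connected toric Sasaki--Einstein $7$-manifold. Such manifolds are nearly
parallel $\G_2$, and we determine exactly which of them are formal. We show that
their Massey products realize every tensor with the symmetries of a curvature
tensor. If the polytope is right-angled hyperbolic, then the homotopy type of
the manifold determines its metric among toric Sasaki--Einstein manifolds.

We also classify the $3$-manifolds that occur as real loci. This gives
infinitely many closed hyperbolic $3$-manifolds embedded as totally geodesic
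associative submanifolds of compact nearly parallel $\G_2$-manifolds. The
ambient manifold is formal if and only if its real locus has virtually free
fundamental group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A nearly parallel $\G_2$-manifold is a $7$-manifold with a positive $3$-form
$\varphi$ whose differential is a non-zero constant multiple of $\star\varphi$.
Its metric is Einstein with positive scalar curvature. Apart from the round
sphere, the compact simply connected examples are $3$-Sasakian,
Sasaki--Einstein or proper, according as the metric cone has holonomy
$\mathrm{Sp}(2)$, $\mathrm{SU}(4)$ or $\mathrm{Spin}(7)$ \cite{FKMS}.

Compact K\"ahler manifolds are formal \cite{DGMS}, but this fails for
exceptional holonomy \cite{MM,Baz} and for nearly parallel $\G_2$-manifolds. A
simply connected $3$-Sasakian $7$-manifold is formal exactly when $b_2\le1$
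\cite{FIM}. In the Sasaki--Einstein class, $Q(1,1,1)$ is non-formal
\cite{BFMT}, and Fern\'andez, Fino, Kovalev and Mu\~noz \cite{FFKM} found
further non-formal examples fibred over products of $S^2$ with del Pezzo
surfaces. On the other hand, Hodge theory forces the rational cup product
$H^2\times H^2\to H^4$ of a Sasakian $7$-manifold to vanish \cite{MT}, and the
higher Massey products vanish too \cite{BFMT}. It is natural to ask what the
geometry imposes on the triple products, and how much of the geometry they
remember.

The distinguished submanifolds of a nearly parallel $\G_2$-manifold are the
associative $3$-folds, that is, the links of Cayley cones. They have been
constructed in the round and squashed spheres \cite{Lotay,Kawai}, in the Berger
space and in squashed $3$-Sasakian manifolds \cite{BM1,BM2}, and in regular
Sasaki--Einstein manifolds and Aloff--Wallach spaces \cite{FFKM}. These examples
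are mostly homogeneous or fibred by circles. To our knowledge, no closed
hyperbolic $3$-manifold was known to occur.

We study both subjects on toric Sasaki--Einstein $7$-manifolds. The orbit space
of such a manifold $S$ is a simple $3$-polytope $P$, and its real locus $L$ is
a totally geodesic associative $3$-fold \cite{Mor}. The starting point is
Theorem~\ref{th:existence}: \emph{every simple $3$-polytope occurs, and the
lattice polytopes that define smooth examples are dense up to scale.}

Our first purpose is to describe the rational homotopy theory of these
manifolds. We prove three results.
\begin{itemize}
\item $S$ is formal if and only if $P$ is obtained from a tetrahedron by
repeatedly cutting off vertices (Theorem~\ref{th:formal}).
\item The triple Massey products of degree two classes form an algebraic
curvature tensor. For each $b$, a single $S$ contains \emph{every} such tensor
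on $\Q^b$ as a restriction (Theorem~\ref{th:universal}). Thus the existence of
a Sasaki--Einstein metric imposes no further identity or sign condition on
these products.
\item If $P$ is a compact right-angled hyperbolic polyhedron, then the real
homotopy type of $S$ determines its moment cone up to linear isomorphism.
Moreover, every toric Sasaki--Einstein manifold homotopy equivalent to $S$ is
\emph{isometric} to $S$ (Theorem~\ref{th:rigid}). The rational cohomology ring
of $S$ records only the number of facets of $P$.
\end{itemize}

Our second purpose is to determine the associative $3$-folds $L$. We list all
their topological types in Theorem~\ref{th:assoc}. Infinitely many of them are
hyperbolic, and each hyperbolic one occurs in infinitely many homotopy types of
nearly parallel $\G_2$-manifolds (Corollary~\ref{cor:hyp}). The two subjects
are linked: $S$ is formal exactly when $\pi_1(L)$ is virtually free, and $S$ is
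rigid in the above sense whenever $L$ is hyperbolic.

Several ideas come from earlier work. The metrics are those of Futaki, Ono and
Wang \cite{FOW}. The use of the four colour theorem, and the construction of
manifolds from coloured polytopes, go back to Davis and Januszkiewicz \cite{DJ}
and Vesnin \cite{Ves}. Our colourings must in addition be the vertices of a
convex polytope in an affine hyperplane. The curvature tensor is a form of the
Bianchi--Massey tensor of Crowley and Nordstr\"om \cite{CN}. Truncations of the
tetrahedron play a similar role for moment-angle manifolds in \cite{BoM}, and
Massey products on moment-angle manifolds of right-angled polyhedra were found
in \cite{Zhu}. The rigidity proof uses a lemma of Fan, Ma and Wang \cite{FMW}
and follows the strategy of \cite{BEMPP} for quasitoric $6$-manifolds. All our
examples are Sasaki--Einstein. We prove nothing about proper nearly parallel
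structures, and rigidity is established only among toric manifolds.

Sections~\ref{sec:toric} and~\ref{sec:models} contain the background on toric
manifolds and their models. The examples are constructed in
Section~\ref{sec:existence}. We treat formality in Section~\ref{sec:formal},
rigidity in Section~\ref{sec:rigid}, and associative $3$-folds in
Section~\ref{sec:assoc}.

\section{Toric nearly parallel $\G_2$-structures}\label{sec:toric}

Let $S$ be a compact simply connected Sasaki--Einstein $7$-manifold. Its cone
has a K\"ahler form $\omega^c=\frac i2\partial\bar\partial r^2$ and a
normalized parallel holomorphic volume form $\Psi$. The $3$-forms
\begin{equation}\label{eq:phi}
\varphi_t=\partial_r\lrcorner\Big(\tfrac12\,\omega^c\wedge\omega^c
+\re(e^{-it}\Psi)\Big)\Big|_{r=1}
\end{equation}
are nearly parallel $\G_2$-structures inducing the metric of $S$ \cite{AS}. We
call $S$ \emph{toric} if $T^4$ acts effectively, preserving the Sasakian
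structure. Throughout, toric Sasaki--Einstein manifolds are compact, simply
connected and of dimension $7$.

\subsection*{Toric diagrams}
Let $Q\subset\R^3$ be a simplicial convex $3$-polytope with rational vertices
$u_1,\dots,u_n$, and put $v_i=(1,u_i)\in\Q^4$. We write $K$ for the boundary
complex of $Q$, which has $3n-6$ edges and $2n-4$ triangles. The dual simple
polytope is $P$, with facets $F_1,\dots,F_n$. Two such polytopes are
\emph{projectively equivalent} if, after relabelling, $v_i'=\lambda_i\,gv_i$
for some $g\in\GL(4,\R)$ and $\lambda_i>0$.

\begin{definition}
The polytope $Q$ is a \emph{toric diagram} if all $u_i\in\Z^3$ and
\begin{enumerate}[(D1)]
\item for each triangle $\{i,j,k\}$ of $K$, the vectors $v_i,v_j,v_k$ are part
of a basis of $\Z^4$;
\item the vectors $v_1,\dots,v_n$ generate $\Z^4$.
\end{enumerate}
Two diagrams are \emph{equivalent} if, after relabelling, $v_i'=gv_i$ with
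$g\in\GL(4,\Z)$.
\end{definition}

\begin{theorem}[\cite{Ler1,Ler2,FOW,CFO}]\label{th:FOW}
Each toric diagram $Q$ determines a toric Sasaki--Einstein manifold $S(Q)$,
and every toric Sasaki--Einstein manifold arises in this way. Equivalent
diagrams give isometric manifolds. The metric cone over $S(Q)$ is the affine
toric variety of the cone spanned by the $v_i$, with the apex removed. The
orbit space $S(Q)/T^4$ is $P$, and the isotropy group over $p\in P$ is the
subtorus generated by the $v_i$ with $p\in F_i$.
\end{theorem}

Here (D1) expresses smoothness and (D2) simple connectivity.

\subsection*{Moment-angle manifolds}
The following facts are in \cite{BP}. The moment-angle manifold $\cZ=\cZ_K$ is
a closed $2$-connected manifold of dimension $n+3$ with a $T^n$-action. The
$v_i$ define a homomorphism $T^n\to T^4$. For a toric diagram, its kernel $T'$
is a torus of rank $n-4$ which acts freely on $\cZ$, and $S(Q)=\cZ/T'$. So
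$\cZ$ is the $2$-connected cover of $S(Q)$.

Let $K_J$ be the full subcomplex on $J\subset\{1,\dots,n\}$. With any
coefficients,
\begin{equation}\label{eq:hochster}
H^p(\cZ)=\bigoplus_J\widetilde H^{\,p-|J|-1}(K_J).
\end{equation}
The product of the summands of $J$ and $J'$ is zero if $J\cap J'\neq\emptyset$.
Otherwise it is induced, up to sign, by $K_{J\cup J'}\subset K_J*K_{J'}$. In
particular, $H^3(\cZ;\Z)$ is free, with one generator $\alpha_\omega$ for each
\emph{non-edge} $\omega=\{i,j\}$, that is, each pair of non-adjacent vertices.

A \emph{$k$-belt} is a set $I$ of $k$ vertices for which $K_I$ is a circle. The
description of the product gives:
\begin{equation}\label{eq:belt}
\parbox{0.82\textwidth}{if $\omega$ is a non-edge in a belt $I$, then the
product of $\alpha_\omega$ with a generator of
$\widetilde H^0(K_{I\setminus\omega})$ generates $\widetilde H^1(K_I)$.}
\end{equation}
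We call $K$, or $P$, \emph{Pogorelov} if $n\ge5$ and there are no $3$-belts and
no $4$-belts. By the theorem of Pogorelov and Andreev \cite{Pog,And}, this
holds if and only if $P$ can be realized as a compact right-angled polyhedron
in hyperbolic $3$-space. Pogorelov polytopes exist for $n=12$ and for every
$n\ge14$ (see \cite{BEMPP}).

\section{Models and Massey products}\label{sec:models}

Cohomology has rational coefficients unless stated otherwise. Let $M$ be a
closed oriented $7$-manifold whose cup product vanishes on $V=H^2(M)$.
Represent $V$ linearly by closed forms, and choose a linear map $\gamma$ from
$\Sym^2V$ to $3$-forms with $d\gamma(ab)=ab$. The triple Massey product is
\[
\la a_1,a_2,a_3\ra=[\,a_1\gamma(a_2a_3)-\gamma(a_1a_2)\,a_3\,].
\]
Its indeterminacy pairs trivially with $V$. By Stokes' theorem, the bilinear
form $\beta(z,z')=\int z\,\gamma(z')$ on $\Sym^2V$ is symmetric. Hence
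\begin{equation}\label{eq:R}
\begin{aligned}
R_M(a_1,a_2,a_3,a_4)&=\int_M\la a_1,a_3,a_2\ra\,a_4\\
&=\beta(a_1a_4,a_2a_3)-\beta(a_1a_3,a_2a_4)
\end{aligned}
\end{equation}
lies in the space $\cK(V)$ of algebraic curvature tensors. These are the
symmetric bilinear forms on $\bigwedge^2V$ that satisfy the first Bianchi
identity. We call $R_M$ the \emph{Massey tensor}. It can be computed in any
model of $M$.

\subsection*{The toric model}
Let $\Q[K]$ be the Stanley--Reisner ring, with generators $x_1,\dots,x_n$ of
degree $2$. For $m\in(\Q^4)^*$ put $\theta_m=\sum_im(v_i)x_i$. For any rational
simplicial $Q$ we define
\[
\cA(Q)=\Big(\Q[K]\otimes\bigwedge(\Q^4)^*,\ d\Big),\qquad
dx_i=0,\quad dm=\theta_m,
\]
where $(\Q^4)^*$ has degree $1$. Rescaling the $x_i$ shows that a projective
equivalence induces an isomorphism of these algebras over $\R$, and over $\Q$
if it is rational.

If $Q$ is a toric diagram, the Borel construction of $T^4$ on $S(Q)$ is the
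Davis--Januszkiewicz space of $K$. This space is formal, with cohomology
$\Q[K]$ \cite{BP}. Up to homotopy, $S(Q)$ is the principal $T^4$-bundle over
it with Chern classes $\theta_m$. Therefore $\cA(Q)$ is a model of $S(Q)$.

Call $\xi\in\Q^4$ \emph{generic} if it lies in none of the hyperplanes spanned
by the triangles of $K$. Then a basis of the forms $\theta_m$ with $m(\xi)=0$
is a regular sequence in $\Q[K]$. The quotient $B=B^0\oplus B^2\oplus
B^4\oplus B^6$ is a Poincar\'e duality algebra with $\dim B^2=n-3$, and the
monomial of any triangle spans $B^6$ \cite{Sta}. Let $e\in B^2$ be the class of
a form $\theta_m$ with $m(\xi)=1$. By regularity, the projection
\[
\cA(Q)\longrightarrow\Big(B\otimes\bigwedge(y),\ dy=e\Big)
\]
is a quasi-isomorphism.

If $\xi$ is interior to the cone over $Q$, then $B$ is the cohomology of a
projective toric orbifold and $e$ is ample. By the hard Lefschetz theorem,
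$\cA(Q)$ has cohomology only in degrees $0,2,5,7$, and
\[
V(Q):=H^2(\cA(Q))=\la x_1,\dots,x_n\ra/\la\theta_m\ra
\]
has dimension $n-4$. Since $H^3=H^4=0$, multiplication by $e$ is an isomorphism
$B^2\to B^4$ for \emph{every} generic $\xi$. We may thus take
$\gamma(z)=y\,e^{-1}z$. The Massey tensor $R_Q$ is then given by \eqref{eq:R},
with arbitrary lifts of the $a_i$ to $B^2$ and
\begin{equation}\label{eq:beta}
\beta(z,z')=\int z\cdot e^{-1}z',\qquad z,z'\in B^4 .
\end{equation}
Here $\int\colon B^6\to\Q$ is an isomorphism. For a general $Q$ we regard $R_Q$
as defined up to a non-zero factor.

\begin{lemma}\label{lem:formal}
A toric Sasaki--Einstein manifold $S$ is formal if and only if $R_S=0$.
\end{lemma}

\begin{proof}
Formality implies the vanishing of Massey products. Conversely, if $R_S=0$,
then all products $\la a_1,a_2,a_3\ra$ vanish by Poincar\'e duality. By
\cite[Theorem 3.1]{FM} it suffices to check $3$-formality. The generators of
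degree at most $3$ of the minimal model are $V=H^2(S)$ and a space $N$ of
degree $3$ with $d\colon N\cong\Sym^2V$. We must show that each closed element
of the ideal generated by $N$ in $\bigwedge(V\oplus N)$ is exact in the minimal
model. Only degrees $5$ and $7$ need attention.

Write $w_{ab}\in N$ for the element with $dw_{ab}=ab$. The closed elements in
these degrees form the kernels of $V\otimes\Sym^2V\to\Sym^3V$ and
$\Sym^2V\otimes\Sym^2V\to\Sym^4V$. Two factorizations of a monomial are related
by successive exchanges of one variable. So the first kernel is spanned by the
elements $aw_{bc}-cw_{ab}$, and the second by their products with $V$. These
elements represent Massey products, hence are exact.
\end{proof}

Suppose that $\tau$ is a $3$-belt of $K$. The plane through its three vertices
meets $Q$ in the triangle they span. It cuts $Q$ into simplicial polytopes $Q'$
and $Q''$ with common facet $\tau$.

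\begin{lemma}\label{lem:sum}
In this situation there is a surjection $V(Q)\to V(Q')\oplus V(Q'')$, with
one-dimensional kernel, along which $R_Q$ is the pull-back of
$R_{Q'}\oplus R_{Q''}$ (suitably normalized).
\end{lemma}

\begin{proof}
Choose $\xi$ generic for all three polytopes, and let $\Lambda$ be the
polynomial ring generated by the $\theta_m$ with $m(\xi)=0$. Put
$\widehat K=K'\cup K''=K\cup\{\tau\}$. Let $J'\subset\Q[\widehat K]$ be the
ideal generated by the vertices of $K'$ outside $\tau$, and define $J''$ in
the same way. The face ring of the triangle $\tau$ is isomorphic to $\Lambda$,
so as $\Lambda$-modules
\[
\Q[\widehat K]=\Lambda\oplus J'\oplus J'',\quad
\Q[K']=\Lambda\oplus J',\quad \Q[K'']=\Lambda\oplus J''.
\]
Dividing by the positive part of $\Lambda$ turns $\Q[\widehat K]$ into the
fibre product $B'\times_\Q B''$. The algebra $B$ is the quotient of this by the
monomial of $\tau$, whose components in $(B')^6$ and $(B'')^6$ are both
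non-zero.

Hence $B^j=(B')^j\oplus(B'')^j$ for $j=2,4$, the two summands multiply to zero,
and $e=(e',e'')$. Also, $\int$ restricts to an isomorphism on each of $(B')^6$
and $(B'')^6$. By \eqref{eq:beta} we get $\beta=\beta'\oplus\beta''$. The
required map is $B^2/e\to(B')^2/e'\oplus(B'')^2/e''$.
\end{proof}

\section{Construction of the examples}\label{sec:existence}

\begin{definition}
An \emph{admissible colouring} of $K$, or of $P$, is a map
$\kappa\colon\{1,\dots,n\}\to\F_2^3$ which takes different values on adjacent
vertices of $K$, and whose image lies in no affine plane.
\end{definition}

Three distinct points of $\F_2^3$ are affinely independent. Thus admissibility
is exactly the reduction modulo $2$ of (D1) and (D2), and every toric diagram
has the admissible colouring $\kappa(i)=u_i\bmod2$.

By the four colour theorem \cite{AH}, we can choose
\begin{equation}\label{eq:colour}
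c_i\in\{0,e_1,e_2,e_3\}\subset\Z^3,\qquad 1\le i\le n,
\end{equation}
with $c_i\ne c_j$ for adjacent $i,j$. After recolouring one vertex if
necessary, all four values occur. In particular, every $P$ has an admissible
colouring.

The configurations $(u_1,\dots,u_n)\in\R^{3n}$ which are the vertices of a
simplicial polytope with boundary complex $K$ form a non-empty open set
$U_K$. It is invariant under positive scaling.

\begin{theorem}\label{th:existence}
Let $P$ be a simple $3$-polytope with an admissible colouring $\kappa$. Then
there is a toric Sasaki--Einstein manifold with orbit space $P$ whose diagram
has colouring $\kappa$. If $n\ge5$, the positive multiples of such diagrams are
dense in $U_K$.
\end{theorem}

\begin{proof}
If $n=4$, take a unimodular simplex. Let $n\ge5$, and let $U\subset U_K$ be a
non-empty open set. Conditions (D1) and (D2) say that certain matrices have
maximal rank modulo every prime. These are the $3\times4$ matrix
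$(v_i)_{i\in\sigma}$ of each triangle $\sigma$, and the $n\times4$ matrix of
all the $v_i$. The configuration $c=(c_i)$ in \eqref{eq:colour} is not convex,
but it satisfies all these rank conditions, since
$(1,0),(1,e_1),(1,e_2),(1,e_3)$ is a basis of $\Z^4$. We move from $c$ towards
$U$ along a suitable line.

Let $\Sigma\subset\C^{3n}$ be the set where one of the matrices drops rank. It
consists of the configurations in which the three points of some triangle are
collinear, or all $n$ points are coplanar. These conditions have codimension
$2$ and $n-3\ge2$. As $c\notin\Sigma$, the vectors $w$ for which the line
$c+\C w$ meets $\Sigma$ lie in $\C^*\cdot(\Sigma-c)$. The closure of this set
is a proper algebraic cone. The positive multiples of the points of a coset of
$2\Z^{3n}$ are dense in $\R^{3n}$. So we can choose $w\in\Z^{3n}$ and $\mu>0$
with
\[
w\equiv\kappa-c\pmod 2,\qquad \mu w\in U,\qquad (c+\C w)\cap\Sigma=\emptyset .
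\]

Put $u(t)=c+tw$. The maximal minors of each of our matrices are polynomials in
$\Z[t]$ with no common complex zero. Hence the ideal they generate contains a
positive integer. Let $N$ be the odd part of the product of these finitely many
integers, and let $t$ be an odd positive multiple of $N$. We check the ranks
modulo a prime $p$.
\begin{itemize}
\item If $p=2$, then $u(t)\equiv\kappa$, which is admissible.
\item If $p$ divides $N$, then $u(t)\equiv c\pmod p$.
\item If $p$ does not divide $2N$, then the minors of each matrix generate the
unit ideal of $\F_p[t]$, so they do not all vanish at $t$.
\end{itemize}
Thus $u(t)$ satisfies (D1) and (D2). Finally, $\mu u(t)/t\to\mu w$ as
$t\to\infty$. For large $t$, therefore, $u(t)$ is a toric diagram with a
positive multiple in $U$. Theorem~\ref{th:FOW} provides the metric.
\end{proof}

\section{On the formality of toric nearly parallel $\G_2$-manifolds}
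\label{sec:formal}

We call $K$ \emph{stacked} if it is obtained from the boundary of a tetrahedron
by repeatedly subdividing a triangle into three. Dually, $P$ is obtained from a
tetrahedron by cutting off vertices.

\begin{lemma}\label{lem:chordal}
If $K$ has no $k$-belt with $k\ge4$, then $K$ is stacked.
\end{lemma}

\begin{proof}
The graph of $K$ is chordal, so by Dirac's theorem it has a vertex whose
neighbours are pairwise adjacent. By planarity this vertex has degree $3$. If
$n\ge5$, replacing its star by a triangle gives a smaller triangulated sphere
with chordal graph. We conclude by induction.
\end{proof}

\begin{theorem}\label{th:formal}
A toric Sasaki--Einstein manifold $S$ is formal if and only if its orbit space
is obtained from a tetrahedron by repeatedly cutting off vertices. In all other
cases $S$ has a non-zero triple Massey product of classes of degree $2$.
\end{theorem}

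\begin{proof}
Suppose that $K$ is stacked. If $n=4$, then $V(Q)=0$. If $n\ge5$, the last
subdivided triangle is a $3$-belt, which cuts $Q$ into a tetrahedron and a
smaller stacked polytope. By Lemma~\ref{lem:sum} and induction, $R_Q=0$. So $S$
is formal by Lemma~\ref{lem:formal}.

Suppose now that $S$ is formal. The Chern classes of the torus bundle
$\cZ\to S$ form a basis of $V=H^2(S)$. Hence $\cZ$ has the model
$H^*(S)\otimes\bigwedge W$, where $W$ has degree $1$ and $d\colon W\cong V$.
The differential maps $1\otimes\bigwedge^{>0}W$ injectively into
$V\otimes\bigwedge W$, and no other summand maps there. Thus every cocycle of
positive degree lies in $H^{>0}(S)\otimes\bigwedge W$. Since $H^*(S)$ lives in
degrees $0,2,5,7$, we have $(H^{>0}(S))^3=0$. So every product of three classes
of positive degree in $H^*(\cZ)$ vanishes.

If $K$ had a $k$-belt with $k\ge4$, then \eqref{eq:belt} would give a non-zero
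product of two classes of positive degree, in degree $k+2<\dim\cZ$. Poincar\'e
duality would supply a third factor, which is a contradiction. By
Lemma~\ref{lem:chordal}, $K$ is stacked. The last assertion follows from
Lemma~\ref{lem:formal}.
\end{proof}

For example, the orbit space of $Q(1,1,1)$ is a cube, and that of the manifold
$S_3$ of \cite{FFKM} is a hexagonal prism. We next determine how general the
non-zero Massey tensors can be.

\begin{lemma}\label{lem:bipyramid}
Let $Q_0$ be the convex hull of $\pm e_3$ and a rational convex pentagon in
$\R^2\times\{0\}$ with the origin in its interior. For every rational $Q$ close
to $Q_0$, the tensor $R_Q$ is a non-degenerate indefinite form on the
$3$-dimensional space $\bigwedge^2V(Q)$.
\end{lemma}

\begin{proof}
Take $\xi=(1,0,0,0)$. For $Q_0$ we have $B=H^*(X)\otimes\Q[s]/(s^2)$, where $X$
is the toric surface of the pentagon, and $e=h+2s$ with $h$ ample on $X$. Thus
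$V(Q_0)\cong H^2(X)$. For $a,b\in H^2(X)$ write $ab=q(a,b)\nu$, where $\nu$
generates $H^4(X)$ and $q$ has signature $(1,2)$. From $e(h-2s)=q(h,h)\nu$ we
obtain
\[
\beta(\nu,\nu)=-\frac{2}{q(h,h)}\int\nu s\neq0 .
\]
By \eqref{eq:R}, $R_{Q_0}$ is a non-zero multiple of the form induced by $q$ on
$\bigwedge^2H^2(X)$. That form is non-degenerate and indefinite.

The graded pieces of $B$ have constant dimension. So monomial bases of $B$ and
of $V$ at $Q_0$ remain bases nearby, and in these bases $R_Q$ depends
continuously on $Q$.
\end{proof}

\begin{theorem}\label{th:universal}
For every $b\ge1$ there is a toric Sasaki--Einstein manifold $S$ with the
following property. For each $R\in\cK(\Q^b)$ there is an injective linear map
$f\colon\Q^b\to H^2(S)$ with $f^*R_S=R$.
\end{theorem}

\begin{proof}
A curvature tensor is determined by its sectional values. Dually, $\cK(\Q^b)$
has a basis of the form $(\ell_\alpha\wedge\ell'_\alpha)^2$, $1\le\alpha\le D$,
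where the $\ell_\alpha,\ell_\alpha'$ are linear forms. Fix
$r\ge\max(2D,b+1)$.

We first form a connected sum of $r$ rational projective copies of $Q_0$, by
the usual construction. Let $\sigma$ be a facet of $Q_0$, and let $z=(1,p)$,
where $p$ is a rational point just beyond $\sigma$. The cone over $Q_0$ lies in
the simplicial cone spanned by $\sigma$ and $-z$, with the vertices outside
$\sigma$ in its interior. Map this simplicial cone linearly onto the cone over
a low tetrahedron erected on a facet of the polytope built so far. The union of
that polytope with the image of $Q_0$ is convex and simplicial, and the common
triangle is a $3$-belt. Repeating this gives a rational polytope $Q^*$ which is
cut by $3$-belts into $r$ projective copies of $Q_0$.

By Theorem~\ref{th:existence}, there is a toric diagram $Q$ with a multiple as
close to $Q^*$ as we wish. Put $S=S(Q)$. Lemmas~\ref{lem:sum}
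and~\ref{lem:bipyramid} give
\[
H^2(S)\cong V_0\oplus V_1\oplus\dots\oplus V_r,\qquad
R_S=0\oplus R_1\oplus\dots\oplus R_r .
\]
Here $\dim V_0=r-1$, and for $j\ge1$ the space $V_j$ has dimension $3$ and
$R_j$ is non-degenerate and indefinite on $\bigwedge^2V_j$.

Write $R=\sum_\alpha t_\alpha(\ell_\alpha\wedge\ell'_\alpha)^2$ with
$t_\alpha\in\Q$. The orthogonal sum of the forms $R_{2\alpha-1}$ and
$R_{2\alpha}$ is a non-degenerate indefinite rational quadratic form of rank
$6$. By Meyer's theorem it represents every rational number \cite[Ch.~IV]{Ser}.
All bivectors in dimension $3$ are decomposable. So there are $a_j,b_j\in V_j$
with
\[
\sum_{j=2\alpha-1,\,2\alpha}R_j(a_j,b_j,a_j,b_j)=t_\alpha .
\]
For these two values of $j$ put $f_j=\ell_\alpha\otimes a_j+\ell'_\alpha\otimes
b_j$. Then
\[
f_j^*R_j=R_j(a_j,b_j,a_j,b_j)\,(\ell_\alpha\wedge\ell'_\alpha)^2 .
\]
Put $f_j=0$ for $j>2D$, and let $f_0\colon\Q^b\to V_0$ be any injection. The
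map $f=(f_0,\dots,f_r)$ has the required property.
\end{proof}

\begin{remark}
In particular, $S$ contains the Massey tensor of every closed oriented
$7$-manifold with $b_2\le b$ and trivial cup product on $H^2$. We do not claim
that $f$ is induced by a map of manifolds.
\end{remark}

\section{Homotopy rigidity}\label{sec:rigid}

\begin{lemma}\label{lem:comb}
Let $K$ be Pogorelov.
\begin{enumerate}[(i)]
\item If $\omega$ is a non-edge and $k\notin\omega$, there is a belt
$I\supset\omega$ with $k\notin I$ such that $k$ has no neighbour in one of the
two arcs of $K_{I\setminus\omega}$.
\item Any two vertices lie outside some triangle of $K$.
\item Every vertex belongs to a set of three pairwise non-adjacent vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \cite[Lemma 3.2]{FMW}; see also \cite{BEMPP}. Since there are no
$3$-belts and $n\ge5$, no four vertices are pairwise adjacent, and the link of
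every vertex is a belt. Hence all degrees are at least $5$.

For (ii), the link of a third vertex has at least five edges, and at most four
of them contain one of the two given vertices.

For (iii), let $i$ have degree $d\ge5$, and suppose that its $k$ non-neighbours
are pairwise adjacent. Then $k\le3$. Each vertex in the link of $i$ is adjacent
to at least two of them. Counting edges gives
$4d+\binom k2\le3(1+d+k)-6$, so $d\le3$. This is a contradiction.
\end{proof}

The next lemma is \cite[Corollary 3.4]{FMW}, and its integral version is in
\cite{BEMPP}. We recall the argument, since we need real coefficients.

\begin{lemma}\label{lem:monomial}
Let $K$ and $K'$ be Pogorelov. Any isomorphism of graded algebras
$\psi\colon H^*(\cZ_K;\R)\to H^*(\cZ_{K'};\R)$ maps each $\alpha_\omega$ to a
multiple of the class of a non-edge of $K'$.
\end{lemma}

\begin{proof}
Let $\rho(\alpha)$ be the rank of multiplication by $\alpha$. Suppose that
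$\alpha\in H^3$ has coefficient $t\neq0$ at $\alpha_\omega$. We claim that
$\rho(\alpha)\ge\rho(\alpha_\omega)$, with equality only if
$\alpha=t\alpha_\omega$.

Choose a complement $C$ to the annihilator of $\alpha_\omega$ which is a sum of
subspaces of the summands in \eqref{eq:hochster}. Only sets $J$ disjoint from
$\omega$ occur in $C$. For $z\in C$, the part of $\alpha z$ in the summands
with $J\supset\omega$ is $t\alpha_\omega z$. So multiplication by $\alpha$ is
injective on $C$, which gives the inequality.

Suppose that $\alpha$ also has a coefficient $t'\ne0$ at $\alpha_{\omega'}$,
with $\omega'\neq\omega$. Pick $k\in\omega\setminus\omega'$, and apply
Lemma~\ref{lem:comb}(i) to $\omega'$ and $k$. The arc without neighbours of $k$
is a component of $K_{(I\setminus\omega')\cup\{k\}}$, and so defines a class
$z_0$ in its reduced $H^0$. The component of $\alpha z_0$ in the summand of
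$I\cup\{k\}$ is $t'\alpha_{\omega'}z_0$. It is non-zero, by restriction to
$K_I$ and \eqref{eq:belt}. For $z\in C$, the same component of $\alpha z$ can
only come from summands of $z$ with $J=I\setminus\{j\}$, because $k\notin J$.
These summands vanish, as $K_J$ is a path. Thus multiplication by $\alpha$ is
injective on $C\oplus\R z_0$, and the claim follows.

The matrix of $\psi$ on $H^3$ is invertible. So there is a bijection $\pi$
between the non-edges of $K$ and $K'$ such that $\psi(\alpha_\omega)$ has a
non-zero coefficient at $\alpha'_{\pi(\omega)}$. By the claim,
$\rho(\alpha_\omega)\ge\rho(\alpha'_{\pi(\omega)})$. Summing over $\omega$, and
arguing in the same way for $\psi^{-1}$, shows that all these inequalities are
equalities. The claim now gives the result.
\end{proof}

\begin{theorem}\label{th:rigid}
Let $S=S(Q)$ and $S'=S(Q')$ be toric Sasaki--Einstein manifolds, and assume
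that the orbit space of $S$ is Pogorelov.
\begin{enumerate}[(a)]
\item $S$ and $S'$ have isomorphic real minimal models if and only if $Q$ and
$Q'$ are projectively equivalent.
\item $S$ and $S'$ are homotopy equivalent if and only if they are isometric.
\end{enumerate}
\end{theorem}

\begin{proof}
In both statements the ``if'' part is clear, using the model $\cA(Q)$ for (a).
Suppose that the real minimal models are isomorphic. Put $V=H^2(S;\R)$ and
$V'=H^2(S';\R)$, and let $\phi\colon V\to V'$ be the induced isomorphism. Both
diagrams have $n=\dim V+4$ vertices.

The minimal model of $\cZ$ is the quotient of that of $S$ by the ideal
generated by $V$. The differential on the generators of degree $3$ is the
transgression
\[
\delta\colon H^3(\cZ;\R)\xrightarrow{\ \cong\ }H^4(BT';\R)=\Sym^2V
\]
of the fibration $\cZ\to S\to BT'$. So we obtain an algebra isomorphism
$\psi\colon H^*(\cZ;\R)\to H^*(\cZ';\R)$ with
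$\delta'\circ\psi=\Sym^2\phi\circ\delta$. In the Borel fibration for $T^n$, the
class $\alpha_{\{i,j\}}$ transgresses to $\pm x_ix_j$. By naturality,
\begin{equation}\label{eq:trans}
\delta(\alpha_{\{i,j\}})=\pm x_ix_j\in\Sym^2V .
\end{equation}

We first show that $K'$ is Pogorelov. By \eqref{eq:hochster}, $b_4(\cZ)$ is the
sum of the reduced Betti numbers $\tilde b_0(K_J)$ over the sets $J$ with three
elements. Computing Euler characteristics gives
\[
b_4(\cZ)=2\binom n3-(n-2)(3n-6)+(2n-4)+\#\{\text{$3$-belts}\}.
\]
Also, the product $H^3(\cZ)\times H^3(\cZ)\to H^6(\cZ)$ is non-zero exactly
when there is a $4$-belt. Hence $K'$ has neither $3$-belts nor $4$-belts.

By Lemma~\ref{lem:monomial} and \eqref{eq:trans}, for each non-edge $\{i,j\}$
of $K$ the product $\phi(x_i)\phi(x_j)$ is a non-zero multiple of $x'_kx'_l$,
for a non-edge $\{k,l\}$ of $K'$. Any two of the $x_i$ are linearly independent
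in $V$. Indeed, by Lemma~\ref{lem:comb}(ii) the remaining vertices include a
triangle and a further vertex, and these span $\R^4$. So no non-zero $\theta_m$
is supported on two vertices. The same holds in $V'$.

Every vertex lies in a non-edge, by Lemma~\ref{lem:comb}(iii). Unique
factorization in $\Sym V'$ therefore gives, after relabelling,
\[
\phi(x_i)=\lambda_ix_i',\qquad\lambda_i\ne0,\quad1\le i\le n .
\]
The two complexes then have the same non-edges. Neither has a $3$-belt, so
$K=K'$. The diagonal map $x_i\mapsto\lambda_ix'_i$ carries the span of the
$\theta_m$ to the span of the $\theta'_m$. This means that
\begin{equation}\label{eq:proj}
v_i'=\lambda_i\,gv_i\qquad\text{for some }g\in\GL(4,\R).
\end{equation}
For a triangle $\sigma$, all the $v_l$ with $l\notin\sigma$ lie on the same
side of the hyperplane spanned by $\sigma$, and the same is true for the
$v'_l$. So the $\lambda_l$ with $l\notin\sigma$ have the same sign. By
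Lemma~\ref{lem:comb}(ii), all the $\lambda_i$ have the same sign. Changing the
signs of $g$ and of the $\lambda_i$ if necessary, we obtain (a).

For (b), a homotopy equivalence lifts to the $2$-connected covers, so $\psi$ is
defined over $\Z$. It then maps each $\alpha_\omega$ to $\pm\alpha'_\omega$,
and \eqref{eq:trans} gives $|\lambda_i\lambda_j|=1$ for every non-edge. If
$i,j,k$ are pairwise non-adjacent, then
\[
\lambda_i^2=\frac{|\lambda_i\lambda_j|\,|\lambda_i\lambda_k|}
{|\lambda_j\lambda_k|}=1 .
\]
By Lemma~\ref{lem:comb}(iii), equation \eqref{eq:proj} becomes $v'_i=gv_i$ for
all $i$. Both families generate $\Z^4$, so $g\in\GL(4,\Z)$. The diagrams are
equivalent, and $S$ and $S'$ are isometric by Theorem~\ref{th:FOW}.
\end{proof}

\section{Associative $3$-folds}\label{sec:assoc}

An oriented $3$-dimensional submanifold of a nearly parallel $\G_2$-manifold is
\emph{associative} if $\varphi$ restricts to its volume form. By
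\eqref{eq:phi}, the link of a special Lagrangian cone calibrated by $\re\Psi$
is associative for $\varphi_0$.

Let $\kappa$ be an admissible colouring of $P$, and put
$\bar v_i=(1,\kappa(i))\in\F_2^4$. Define
\[
L(P,\kappa)=(P\times\F_2^4)/\sim,
\]
where $(p,g)\sim(p,h)$ if $g-h$ lies in the span of the $\bar v_i$ with
$p\in F_i$. This is a closed connected orientable $3$-manifold. It is a regular
orbifold cover, of degree $16$, of the reflection orbifold $P$ with right
angles (cf.\ \cite{DJ,Ves}). So $\pi_1L(P,\kappa)$ has index $16$ in the
right-angled Coxeter group
\[
W_K=\la s_1,\dots,s_n\mid s_i^2=1,\ s_is_j=s_js_i
\text{ for adjacent }i,j\ra .
\]

Complex conjugation on the affine toric variety maps each $T^4$-orbit to
itself. It therefore preserves $r$, and restricts to an isometric involution of
$S$. Its fixed set $L\subset S$ is the \emph{real locus}.

\begin{proposition}\label{prop:real}
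For a suitable phase of $\Psi$, the real locus of $S(Q)$ is an embedded totally
geodesic associative $3$-fold for $\varphi_0$. It is diffeomorphic to
$L(P,\kappa)$, where $\kappa(i)=u_i\bmod2$.
\end{proposition}

\begin{proof}
The real locus is totally geodesic and special Legendrian by
\cite[Theorems 1.1 and 1.2]{Mor}, which gives the first assertion. The
non-negative part of the toric variety provides a section of $S\to P$. So
$S=(P\times T^4)/\sim$, where the isotropy group $T_p$ is collapsed over $p$,
and conjugation is $(p,z)\mapsto(p,z^{-1})$. A point $(p,z)$ is fixed when
$z^2\in T_p$. Since $T_p$ is a subtorus, this means $z\in\{\pm1\}^4\cdot T_p$.
By (D1), the group $\{\pm1\}^4\cap T_p$ is spanned by the $\bar v_i$ with
$p\in F_i$. Hence $L$ is homeomorphic, and so diffeomorphic, to $L(P,\kappa)$.
\end{proof}

\begin{theorem}\label{th:assoc}
The $3$-manifolds that occur as real loci of toric Sasaki--Einstein manifolds
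are exactly the $L(P,\kappa)$, where $P$ is any simple $3$-polytope and
$\kappa$ is any admissible colouring. If $S$ has orbit space $P$ and real locus
$L$, then:
\begin{enumerate}[(a)]
\item $S$ is formal if and only if $\pi_1(L)$ is virtually free;
\item $L$ admits a hyperbolic metric if and only if $P$ is Pogorelov. In that
case $S$ is non-formal, and its homotopy type determines it up to isometry
among toric Sasaki--Einstein manifolds.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:real} and
Theorem~\ref{th:existence}. We use two standard properties of $W_K$. A $3$-belt
splits it as a non-trivial amalgam $W_{K'}*_{(\Z/2)^3}W_{K''}$. The vertices of
a $k$-belt with $k\ge4$ generate the reflection group of a right-angled
$k$-gon. That group contains a closed surface group of positive genus, and it
contains $\Z^2$ if $k=4$.

(a) If $K$ is stacked, then $W_K$ is an iterated amalgam of finite groups, so
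it is virtually free. Otherwise $K$ has a $k$-belt with $k\ge4$, by
Lemma~\ref{lem:chordal}, and $W_K$ is not virtually free. Now apply
Theorem~\ref{th:formal}.

(b) If $P$ is Pogorelov, then $L$ is a manifold cover of a compact right-angled
hyperbolic polyhedron, so it is hyperbolic. Conversely, if $L$ is hyperbolic,
then $W_K$ has exactly one end and contains no $\Z^2$. This excludes the
tetrahedron, $3$-belts and $4$-belts. The remaining statements follow from (a)
and Theorem~\ref{th:rigid}.
\end{proof}

\begin{corollary}\label{cor:hyp}
Let $b=8$ or $b\ge10$. There is a closed hyperbolic $3$-manifold which embeds
as a totally geodesic associative submanifold in infinitely many compact simply
connected nearly parallel $\G_2$-manifolds with $b_2=b$ and pairwise distinct
real homotopy types. As $b$ varies, infinitely many hyperbolic $3$-manifolds
occur.
\end{corollary}

\begin{proof}
Take a Pogorelov polytope with $n=b+4$ facets and an admissible colouring
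$\kappa$. By Theorem~\ref{th:existence}, the multiples of the diagrams with
colouring $\kappa$ are dense in $U_K$. Each projective equivalence class is a
semialgebraic set of dimension at most $15<3n$, so infinitely many classes
occur. Theorems~\ref{th:rigid}(a) and~\ref{th:assoc} give the first statement.

The polytope $P$ is the quotient of $L$ by a group of hyperbolic isometries. A
closed hyperbolic $3$-manifold has a unique hyperbolic metric, with finite
isometry group. So it arises from only finitely many $P$.
\end{proof}

\begin{remark}
The metric induced on $L$ by $S$ is not claimed to be the hyperbolic one. Also,
these examples cannot be regular. For regular $S$, the real locus covers a
component of the real locus of a smooth Fano threefold. By the theorem of
Viterbo and Eliashberg, such a component has no metric of negative curvature
\cite{EGH}. Hyperbolic real loci of toric threefolds were studied by Delaunay
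\cite{Del}, who excluded them for smooth projective varieties and observed that
they can occur on singular ones. Theorem~\ref{th:existence} removes this
dependence on singularities one dimension higher: the link is smooth, simply
connected and Einstein.
\end{remark}

\end{document}
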